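\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,url}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Peano continua with means need not be absolute retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n$-mean on a space $X$ is a continuous symmetric map $X^n \to X$ that is the identity on the diagonal. Every absolute retract admits an $n$-mean for each $n$. We disprove the converse for finite-dimensional Peano continua, by constructing one of dimension at most $5$ that admits an $n$-mean for every $n$ and is not locally simply connected. In dimension at most $2$, and inside $\R^3$, we prove that the converse is true and that a single mean suffices.
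\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, maps are continuous, and a \defi{Peano continuum} is a nonempty compact, connected, locally connected metrizable space. For $n \ge 2$, an \defi{$n$-mean} on a space $X$ is a map $m \colon X^n \to X$ that is symmetric in its arguments and satisfies $m(x,\dots,x)=x$. The question of which spaces admit means goes back to Aumann~\cite{Aum}; see \cite[\S76]{IN} and \cite{Cha1,Cha2} for its status in continuum theory. A retract of a convex set inherits the arithmetic means, so every compact absolute retract (AR) admits an $n$-mean for every $n$.

For Peano continua, the known results all point to the converse. A Peano continuum with a mean is an AR if it is $1$-dimensional~\cite{Sig1} or planar~\cite{Bac1,Bac2}. A connected finite polyhedron with $n$-means for all $n$ is contractible, and hence an AR. This theorem of Eckmann~\cite{Eck} was found again by Chichilnisky and Heal~\cite{CH} in social choice theory, where an $n$-mean is an anonymous and unanimous rule for aggregating $n$ preferences. In fact one value of $n$ is enough~\cite{Wei}, and by West's theorem~\cite{Wes} the polyhedron may be replaced by any connected compact absolute neighborhood retract (ANR).

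This leaves the problem of whether means force a finite-dimensional Peano continuum to be an AR. We have found neither a proof nor a counterexample in the literature. The answer is no, even if all the means are present.

\begin{theorem}\label{T:main}
There is a contractible Peano continuum $X$ of dimension at most $5$ that admits an $n$-mean for every $n \ge 2$ but is not locally simply connected. In particular, $X$ is not an ANR.
\end{theorem}

\begin{remark}
Without local connectedness or without compactness, counterexamples are classical. Every topological abelian group in which division by each $n$ is well defined and continuous admits all means. The solenoid dual to $\Q$ is such a group, and so is a suitable model of $K(\Q,1)$.
\end{remark}

Any example as in Theorem~\ref{T:main} must be close to an AR. We use \v{C}ech cohomology for compacta. Call a compactum \defi{cohomologically locally connected} over a ring $\Lambda$ if, for each $k$, every compact neighborhood $U$ of a point contains a compact neighborhood $V$ of that point such that $\widetilde{H}^k(U;\Lambda) \to \widetilde{H}^k(V;\Lambda)$ is zero.

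\begin{theorem}\label{T:positive}
Let $X$ be a finite-dimensional Peano continuum that admits an $n$-mean for some $n \ge 2$.
\begin{enumerate}[\upshape (a)]
\item $X$ is cohomologically locally connected over every field.
\item $X$ is an AR if and only if it is cohomologically locally connected over $\Z$.
\item If $\dim X \le 2$, or if $X$ embeds in $\R^3$, then $X$ is an AR.
\end{enumerate}
\end{theorem}

\begin{remark}
Charatonik~\cite{Cha2} records the question of whether failure of acyclicity is the only obstruction to a mean on a Peano continuum. By part~(c) it is not: the cone over the Hawaiian earring is a contractible $2$-dimensional Peano continuum that is not an AR, so it admits no $n$-mean for any $n$.
\end{remark}

\begin{remark}
We do not know whether counterexamples exist in dimensions $3$ and $4$, or whether a finite-dimensional Peano continuum with a mean must be contractible.
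\end{remark}

Here is the idea behind Theorem~\ref{T:main}. The space $X$ contains a sequence of loops that shrink to a point and are essential in a fixed neighborhood of that point. The $j$th loop is detected by a cyclic group whose order is a power of the $j$th prime. For a given $n$, all but finitely many of these groups are uniquely $n$-divisible, so the loops can be averaged. The obvious home for the loops is an infinite product of skeleta of classifying spaces, and the difficulty is to bound the dimension. We connect such products by maps that are limits of maps through $4$-dimensional complexes. This is possible because we keep all local homology above degree $2$ torsion, so that it does not interact with the next prime. The maps are indexed by pairs of dyadic rationals, and $X$ is their mapping telescope. The density of the index set lets each point be pushed an arbitrarily short distance into a product in which averaging makes sense.

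Sections \ref{S:skeleta} and~\ref{S:thin} contain the homotopy theory that we need. Section~\ref{S:system} builds the system of maps, Section~\ref{S:continuum} builds $X$, and Section~\ref{S:means} builds the means. The last two sections, which are independent of the construction, prove Theorem~\ref{T:positive}.

\section{Skeleta of classifying spaces}\label{S:skeleta}

Let $\ell$ be a prime, and let $b>1$ be a power of $\ell$. We use McCord's model~\cite{McC} for the classifying space of $\Z/b$. Let $E(b)$ be the group of finite formal sums $\sum a_i [t_i]$ with $a_i \in \Z/b$ and $t_i \in [0,1]$, subject to $[0]=0$. Let $B(b)$ be its quotient by the subgroup $\{a[1]\}$. Both are topological abelian groups, and $E(b) \to B(b)$ is the universal covering. The maps
\[
	c_\tau\left(\textstyle\sum a_i[t_i]\right) = \textstyle\sum a_i [(1-\tau)t_i], \qquad 0 \le \tau \le 1,
\]
contract $E(b)$ to $0$. The space $B(b)$ is the realization of the bar construction, and its $k$-skeleton $B(b)^{(k)}$ consists of the sums with at most $k$ terms. The skeleta are compact and triangulable~\cite[\S4.6]{FP}. Put
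\[
	M(b) = B(b)^{(2)}, \qquad L(b) = B(b)^{(4\ell)}.
\]
Both have fundamental group $\Z/b$ and base point $0$.

Let $g \colon V \to Z$ be a map and $T$ an interval. Say that $u \colon V^n \times T \to Z$ \defi{averages}~$g$ if $u$ is symmetric in its first $n$ arguments and $u(x,\dots,x,t)=g(x)$ for all $x$ and $t$.

\begin{lemma}\label{L:average}
Let $2 \le n < \ell$. Let $V$ be connected and locally path connected, let $g \colon V \to M(b)$ be a map, and put $\overline{g}(x_1,\dots,x_n,t) = n^{-1} \sum g(x_i) \in B(b)$. To each $u \colon V^n \times T \to M(b)$ that averages $g$ one can assign a homotopy from $u$ to $\overline{g}$ through maps $V^n \times T \to L(b)$ that average~$g$. The assignment commutes with shrinking $V$ and $T$.
\end{lemma}

\begin{proof}
The map $v = u - \overline{g}$ is symmetric and vanishes on the diagonal. Choose a base point on the diagonal. By symmetry, $v_* \colon \pi_1(V)^n \to \Z/b$ restricts to the same homomorphism $\alpha$ on each factor. Restricting to the diagonal gives $n\alpha=0$, so $\alpha=0$. Hence $v$ has a unique lift $\widetilde{v} \colon V^n \times T \to E(b)$ that vanishes on the diagonal. By uniqueness, $\widetilde{v}$ is symmetric and is compatible with shrinking $V$ and $T$. Let the homotopy at time $\tau$ be $\overline{g}$ plus the image of $c_\tau \circ \widetilde{v}$ in $B(b)$. The values of $\overline{g}$ have at most $2n$ terms, and those of $\widetilde{v}$ have at most $2n+3$. Since $4n+3 < 4\ell$, the homotopy stays in $L(b)$.
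\end{proof}

An \defi{$\ell$-complex} is a connected CW complex $F$ such that $\pi_1 F$ is a finite $\ell$-group and the reduced integral homology of the universal cover of $F$ is $\ell$-power torsion.

\begin{lemma}\label{L:compress}
Given $b$, there exist a power $b'$ of $\ell$, an $\ell$-complex $F$, and maps
\[
	L(b') \longrightarrow F \longrightarrow M(b)
\]
whose composition is surjective on fundamental groups.
\end{lemma}

\begin{proof}
We claim that for each $e \ge 2$ there are a power $b' \ge b$ of $\ell$ and a map $B(b')^{(e)} \to M(b)$ inducing the reduction map on $\pi_1$. For $e=2$ use the identity. Given such a map for $e$, the obstruction to extending its restriction to the $(e-1)$-skeleton over the $(e+1)$-skeleton lies in $H^{e+1}(\Z/b';A)$, where $A=\pi_e M(b)$. The profinite group $\Z_\ell$ has strict cohomological dimension~$2$, so
\[
	\varinjlim_r H^{e+1}(\Z/\ell^r;A) = H^{e+1}(\Z_\ell;A) = 0;
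\]
see \cite[I, \S\S2.2 and 3.2]{Ser}. The obstruction therefore vanishes after composing with the cellular map $B(b'') \to B(b')$ for a large enough power $b''$. This proves the claim.

Take $e=4\ell+1$, and let $\Sigma = S^e/(\Z/b')$ be a lens space. There are maps $L(b') \to \Sigma \to B(b')^{(e)}$ inducing isomorphisms on $\pi_1$. Compose a degree one map $\Sigma \to S^e$ with the localization $S^e \to S^e[1/\ell]$, and let $F$ be a CW model of the homotopy fiber. Then $\pi_1 F = \Z/b'$. The composition $S^e \to \Sigma \to S^e$ has degree $b'$, so it becomes an equivalence when $\ell$ is inverted. Hence the higher homotopy groups of $F$ are $\ell$-power torsion, and $F$ is an $\ell$-complex. Since $\dim L(b') < e$, the map $L(b') \to \Sigma$ lifts to $F$. Map $F$ to $M(b)$ through $\Sigma$ and $B(b')^{(e)}$.
\end{proof}

\section{Thin maps}\label{S:thin}

Simplicial complexes may be infinite and carry the weak topology. An abelian group is \defi{$N$-torsion} if each element is killed by a power of $N$. For localization of simply connected spaces, see~\cite{HMR}.

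Let $K$ be a simplicial complex and let $N \ge 1$. We attach a simply connected simplicial complex $R_\sigma$ to each simplex $\sigma$ of the $4$-skeleton $K^{(4)}$, by induction on the dimension. For a subcomplex $J$, write $R_J$ for the union of the $R_\sigma$ with $\sigma$ in $J$. If $\dim \sigma \le 2$, let $R_\sigma = \sigma$. If $\dim \sigma$ is $3$ or $4$, then $R_{\partial \sigma}$ is simply connected; obtain $R_\sigma$ by adding new simplices to it so that $R_{\partial\sigma} \hookrightarrow R_\sigma$ is a localization away from $N$. Thus $R_\sigma \cap R_\tau = R_{\sigma \cap \tau}$. Put $R_N(K) = R_{K^{(4)}}$. Extend the identity of the $2$-skeleton to a map
\[
	\rho \colon R_N(K) \to |K| \quad \textup{with} \quad \rho(R_\sigma) \subseteq \sigma .
\]
A map into $|K|$ is \defi{$N$-thin for $K$} if it factors through $\rho$, for some way of making the choices above. Its image then lies in the $4$-skeleton.

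\begin{lemma}\label{L:blocks}
\hfill
\begin{enumerate}[\upshape (a)]
\item If $\dim \sigma$ is $3$ or $4$, then $H_i(R_\sigma,R_{\partial\sigma};\Z)$ is $N$-torsion for all $i$, and is zero for $i \ge 4$.
\item If $J$ is a connected subcomplex of $K^{(4)}$, then the homotopy fiber of $\rho \colon R_J \to |J|$ is simply connected, and its homotopy groups are $\Z[1/N]$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a prime dividing $N$. Every $R_\sigma$ is $\F_p$-acyclic. By Mayer--Vietoris, $R_J \to |J|$ is an isomorphism on $\F_p$-homology for each $J$, and so is its pullback to any covering of $|J|$.

(a) The groups are $N$-torsion by the definition of $R_\sigma$. For $i \ge 4$ we have
\[
	H_{i+1}(R_\sigma,R_{\partial\sigma};\F_p) = H_{i+1}(\sigma,\partial\sigma;\F_p)=0,
\]
so $H_i(R_\sigma,R_{\partial\sigma};\Z)$ has no $p$-torsion.

(b) The map is an isomorphism on $\pi_1$ by van Kampen's theorem. It is onto on $\pi_2$ because $R_J$ contains $J^{(2)}$. So its homotopy fiber is simply connected. The Serre spectral sequence over the universal cover of $|J|$ shows that the fiber is $\F_p$-acyclic for all $p \mid N$. Its reduced homology groups, and hence its homotopy groups, are therefore $\Z[1/N]$-modules.
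\end{proof}

\begin{lemma}\label{L:vanishing}
Let $\ell \nmid N$ be a prime, let $F$ be an $\ell$-complex, and let $A$ be a module over $G=\pi_1 F$. For a simplex $\sigma$ of $K^{(4)}$, put $H^i = H^i(R_\sigma \times F, R_{\partial\sigma} \times F; A)$.
\begin{enumerate}[\upshape (a)]
\item If $\dim \sigma \ge 3$, then $H^i=0$ for $i \ge 5$.
\item If $A$ is a $\Z[1/N\ell]$-module, then $H^i=0$ for $i \ge 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the cellular chain complex of the universal cover of the pair. It is a complex of free $\Z G$-modules.

(a) Since $\ell \nmid N$, the K\"unneth formula and Lemma~\ref{L:blocks}(a) give $H_j(C) = H_j(R_\sigma,R_{\partial\sigma};\Z)$, with trivial $G$-action. This group $T_j$ is uniquely divisible by $\#G$, so it is a direct summand of $\Z G \otimes T_j$. Hence it has projective dimension at most $1$ over $\Z G$. Since $T_j=0$ for $j \ge 4$, the spectral sequence $\operatorname{Ext}^k_{\Z G}(H_j(C),A) \Rightarrow H^{j+k}$ gives the result.

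(b) If $\dim\sigma \ge 3$, then $C \otimes \Z[1/N\ell]$ is acyclic. Otherwise its only homology is the trivial module $\Z[1/N\ell]$ in degree $\dim \sigma \le 2$, and this module is projective over $\Z[1/N\ell]G$.
\end{proof}

The next proposition allows us to multiply a thin map by a new factor and make it thin again, for a triangulation that is as fine as we please.

\begin{proposition}\label{P:thin}
Let $W$ be a simplicial complex with connected subcomplexes $W_\sigma$, indexed by the simplices of $K^{(4)}$, such that $W_\tau \subseteq W_\sigma$ whenever $\tau \subseteq \sigma$. Let $u \colon R_N(K) \to W$ be a map with $u(R_\sigma) \subseteq W_\sigma$. Let $\ell \nmid N$ be a prime, and let $\phi \colon F \to M$ be a map from an $\ell$-complex to a connected finite complex of dimension at most $2$. Let $K'$ be a triangulation of $W \times M$ in which every $W_\sigma \times M$ is a subcomplex. Then $u \times \phi$ is homotopic to a map
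\[
	g \colon R_N(K) \times F \to W \times M
\]
that is $N\ell$-thin for $K'$ and satisfies $g(R_\sigma \times F) \subseteq W_\sigma \times M$ for all $\sigma$.
\end{proposition}

\begin{proof}
All homotopies below carry $R_\sigma \times F$ into $W_\sigma \times M$. We build them by induction on $\dim \sigma$, using the homotopy extension property at each step. Let $J_\sigma$ be the $4$-skeleton of $W_\sigma \times M$ in $K'$.

First we deform $u \times \phi$ to a map $v$ with $v(R_\sigma \times F) \subseteq |J_\sigma|$. On $|K^{(2)}| \times F$, the map $u \times \phi$ factors through the complex $|K^{(2)}| \times M$ of dimension at most $4$, and cellular approximation on that complex gives the deformation. Now let $\dim \sigma \ge 3$. The pair $(W_\sigma \times M, |J_\sigma|)$ is $4$-connected, so the obstructions to compressing $R_\sigma \times F$ into $|J_\sigma|$ relative to $R_{\partial\sigma} \times F$ lie in cohomology of degree at least $5$. They vanish by Lemma~\ref{L:vanishing}(a).

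Next let $R' = R_{N\ell}(K')$. We lift $v$ to $R'$ up to homotopy, so that $R_\sigma \times F$ goes into $R'_{J_\sigma}$ and the homotopy on $R_\sigma \times F$ stays in $|J_\sigma|$. Suppose that the lift and the homotopy are given on $R_{\partial\sigma} \times F$. The obstructions to extending them lie in the groups
\[
	H^{i+1}(R_\sigma \times F, R_{\partial\sigma} \times F; \pi_i \Psi),
\]
where $\Psi$ is the homotopy fiber of $R'_{J_\sigma} \to |J_\sigma|$. By Lemma~\ref{L:blocks}(b), only $i \ge 2$ occurs, and $\pi_i \Psi$ is a $\Z[1/N\ell]$-module. So these groups vanish by Lemma~\ref{L:vanishing}(b). Let $g$ be the projection of the lift to $|K'|$.
\end{proof}

\begin{remark}
The complex $R_N(K)$ is a variant of the Edwards--Walsh complexes of cohomological dimension theory~\cite{Wal}, with localized spheres in place of Eilenberg--MacLane spaces. The device of making top-dimensional local homology torsion is familiar from Pontryagin surfaces and from Dranishnikov's dimensionally deficient absolute retracts; see~\cite{Dra}.
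\end{remark}

\section{A densely ordered system of maps}\label{S:system}

Let $\ell_1,\ell_2,\dots$ be the primes in increasing order. Put $N_j = \ell_1 \cdots \ell_j$, with $N_0=1$. For $j \ge 0$, let $D_j$ be the set of multiples of $2^{-j}$ in $[0,1]$.

Fix $j \ge 1$. Starting from $b_{j,1}=\ell_j$ and moving from right to left, use Lemma~\ref{L:compress} to choose a power $b_{j,q}$ of $\ell_j$ for each $q \in D_j$. Writing $M_{j,q}=M(b_{j,q})$ and $L_{j,q}=L(b_{j,q})$, we obtain for consecutive $q<q'$ in $D_j$ a map
\[
	\phi_{j,q} \colon L_{j,q} \to M_{j,q'}
\]
that is surjective on $\pi_1$ and factors through an $\ell_j$-complex.

Given compact polyhedra $A_q$, indexed by the dyadic rationals $q \in [0,1]$, define
\begin{equation}\label{E:products}
	Y_q = A_q \times \prod_j M_{j,q} \quad \subseteq \quad Z_q = A_q \times \prod_j L_{j,q},
\end{equation}
where $j$ runs over the integers $j \ge 1$ such that $q \in D_j$.

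\begin{proposition}\label{P:system}
There exist compact polyhedra $A_q$, with $A_0$ and $A_1$ single points, and maps $f_{q,q'} \colon Z_q \to Y_{q'} \subseteq Z_{q'}$ for all dyadic $q<q'$ in $[0,1]$, with the following properties.
\begin{enumerate}[\upshape (a)]
\item $f_{q',q''} \circ f_{q,q'} = f_{q,q''}$ whenever $q<q'<q''$.
\item Each $f_{q,q'}$ is a uniform limit of maps that factor through finite complexes of dimension at most $4$.
\item For each $j \ge 1$, the composition $L_{j,0} \hookrightarrow Z_0 \xrightarrow{f_{0,1}} Y_1 \to M_{j,1}$ is surjective on $\pi_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $q \in D_j$, let $Y_q^j \subseteq Z_q^j$ be the finite products obtained from \eqref{E:products} by omitting the factors with index greater than $j$. Regard them as subspaces of the full products by means of the base points, and write $p_j$ for the projections onto them. Give $L_{j,q}$ a metric of diameter at most $2^{-j}$. Give $A_q$ its barycentric metric, and give products the sum metric.

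At stage $j$ we construct $A_q$ for $q \in D_j$, triangulations $K^j_q$ of $Y^j_q$ for $q>0$, and maps $f^j_{q,q'} \colon Z^j_q \to Y^j_{q'}$ for consecutive $q<q'$ in $D_j$. For other pairs in $D_j$, define $f^j_{q,q'}$ by composition. For consecutive $q<q'$ in $D_j$ we require the following.
\begin{enumerate}[\upshape (i)]
\item The map $f^j_{q,q'}$ is $N_j$-thin for $K^j_{q'}$.
\item Each simplex of $K^j_{q'}$ has diameter at most $4^{-j}$, and so does its image under $f^j_{q',q''}$ for each $q''>q'$ in $D_j$.
\item If $j \ge 1$, the $M_{j,q'}$-coordinate of $f^j_{q,q'}$ is homotopic to $\phi_{j,q}$ applied to the $L_{j,q}$-coordinate.
\item For each $z \in Z^{j+1}_q$, the points $p_j f^{j+1}_{q,q'}(z)$ and $f^j_{q,q'}(p_j z)$ lie in a common simplex of $K^j_{q'}$.
\end{enumerate}

At stage $0$ both spaces are points. Suppose that stage $j$ is complete. We treat the consecutive pairs $q<q'$ in $D_j$ from right to left, so the maps of stage $j+1$ starting at $q'$ are already known. Let $r$ be the midpoint of $q$ and $q'$. By (i), we may write $f^j_{q,q'} = \rho \circ \widetilde{f}$, where $\widetilde{f}$ maps $Z^j_q$ to $R = R_{N_j}(K^j_{q'})$.

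Choose a triangulation $K^{j+1}_{q'}$ of $Y^{j+1}_{q'} = Y^j_{q'} \times M_{j+1,q'}$ that satisfies (ii) and in which $\sigma \times M_{j+1,q'}$ is a subcomplex for every simplex $\sigma$ of $K^j_{q'}$. Apply Proposition~\ref{P:thin} with $u=\rho$ and $W_\sigma=\sigma$, using the $\ell_{j+1}$-complex through which $\phi_{j+1,r}$ factors. We obtain an $N_{j+1}$-thin map
\[
	g \colon R \times L_{j+1,r} \to Y^{j+1}_{q'}
\]
that is homotopic to $\rho \times \phi_{j+1,r}$ and carries $R_\sigma \times L_{j+1,r}$ into $\sigma \times M_{j+1,q'}$.

Next choose a triangulation $K'$ of $R \times M_{j+1,r}$ in which $\tau \times M_{j+1,r}$ is a subcomplex for every simplex $\tau$ of $R$. Any open cover of a polyhedron is refined by some subdivision~\cite{Whi}. So we may assume that each simplex of $K'$, its image under $g$, and its further images under the maps $f^{j+1}_{q',q''}$ all have diameter at most $4^{-j-1}$. Apply Proposition~\ref{P:thin} again, now with $u$ the identity of $R$ and $W_\sigma=R_\sigma$. We obtain a map
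\[
	g' \colon R \times L_{j+1,q} \to R \times M_{j+1,r}
\]
that is $N_{j+1}$-thin for $K'$, is homotopic to $1 \times \phi_{j+1,q}$, and carries $R_\sigma \times L_{j+1,q}$ into $R_\sigma \times M_{j+1,r}$.

Put $f^{j+1}_{q,r} = g' \circ (\widetilde{f} \times 1)$. Its domain $Z^{j+1}_q$ is compact, so its lift to $R_{N_{j+1}}(K')$ lands in the part built on a finite subcomplex of $K'$. Choose a finite subcomplex $A_r$ of $R$ such that $A_r \times M_{j+1,r}$ contains that finite subcomplex. Let $K^{j+1}_r$ be the restriction of $K'$ to $Y^{j+1}_r = A_r \times M_{j+1,r}$, and let $f^{j+1}_{r,q'}$ be the restriction of $g$ to $Z^{j+1}_r = A_r \times L_{j+1,r}$. Conditions (i)--(iii) hold at stage $j+1$ by construction. For (iv), note that if $\widetilde{f}(p_j z) \in R_\sigma$, then both points lie in $\sigma$. This completes the induction.

Now let $q<q'$ be arbitrary elements of $D_j$. One passes from $p_j f^{j+1}_{q,q'}$ to $f^j_{q,q'} p_j$ by applying (iv) once for each consecutive pair between $q$ and $q'$. There are at most $2^j$ such pairs. By (ii), each application moves the value by at most $4^{-j}$, and it changes the map by a homotopy. Thus the two maps $Z^{j+1}_q \to Y^j_{q'}$ are homotopic and are within $2^{-j}$ of each other. It follows that the maps
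\[
	\widehat{f}^{\,j}_{q,q'} = f^j_{q,q'} \circ p_j \colon Z_q \to Y_{q'}
\]
satisfy $d(\widehat{f}^{\,j+1}_{q,q'},\widehat{f}^{\,j}_{q,q'}) \le 2^{-j}+2^{-j-1}$. Let $f_{q,q'}$ be their uniform limit.

Property (a) holds for the maps $\widehat{f}^{\,j}$ and passes to the limit. Property (b) follows from~(i). By (iii), the $M_{j,1}$-coordinate of $\widehat{f}^{\,j}_{0,1}$ restricts on $L_{j,0}$ to a map homotopic to the composition of the maps $\phi_{j,q}$, and this composition is surjective on $\pi_1$. The homotopy class of that coordinate is unchanged at later stages. It is also unchanged in the uniform limit, because $M_{j,1}$ is a compact polyhedron. This proves (c).
\end{proof}

\section{The continuum}\label{S:continuum}

Let $D$ be the set of all nonnegative dyadic rationals. For $q>1$, let $Y_q=Z_q$ be a point, and extend the system of Proposition~\ref{P:system} by constant maps.

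Let $X$ be the set of pairs $(s,(z_q))$, where $s \in [0,1]$, the index $q$ runs over the elements of $D$ greater than $s$, and the points $z_q \in Z_q$ satisfy $f_{q,q'}(z_q)=z_{q'}$. Call $s$ the \defi{height}, and denote it by $h$. There is a single point of height $1$, the \defi{apex}.

For $q>0$, let $C_q$ be the cone obtained from $[0,q] \times Z_q$ by collapsing $\{q\} \times Z_q$. Send a point of $X$ to $(s,z_q) \in C_q$ if $s<q$, and to the vertex otherwise. Together with $h$, this identifies $X$ with a closed subset of $[0,1] \times \prod_{q>0} C_q$. Hence $X$ is compact and metrizable. A sequence converges to $x$ if and only if its heights converge to $h(x)$ and its $q$th coordinates converge to $z_q(x)$ for each $q>h(x)$. In particular, $z_q$ is a map on the open set $\{h<q\}$. It takes values in $Y_q$, since $z_q(x)=f_{r,q}(z_r(x))$ for $h(x)<r<q$.

For $t \ge 0$, let $\Phi_t(x)$ be the point of height $\max(h(x),\min(t,1))$ obtained from $x$ by forgetting coordinates. For $z \in Z_q$ and $t \ge q$, let $\iota_q(z,t)$ be the point of height $\min(t,1)$ with coordinates $f_{q,q'}(z)$; for $t \ge 1$ this means the apex. The maps $\Phi \colon X \times [0,\infty) \to X$ and $\iota_q \colon Z_q \times [q,\infty) \to X$ are continuous, and
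\begin{equation}\label{E:iota}
	\iota_q(z_q(x),t)=\Phi_t(x) \ \ (h(x)<q \le t), \qquad
	\iota_{q'}(f_{q,q'}(z),t)=\iota_q(z,t) \ \ (q<q' \le t).
\end{equation}

\begin{proposition}\label{P:continuum}
The space $X$ is a contractible Peano continuum of dimension at most~$5$, and it is not locally simply connected.
\end{proposition}

\begin{proof}
The homotopy $\Phi$ contracts $X$ to the apex.

Let $U$ be an open neighborhood of a point $x$. Since $\Phi_t(x)=x$ for $t \le h(x)$, there are a $q>h(x)$ and a neighborhood $V \subseteq \{h<q\}$ of $x$ such that $\Phi(V \times [0,q]) \subseteq U$. The space $Z_q$ is a product of a polyhedron and connected polyhedra, so it is locally path connected. Hence, for $x'$ close enough to $x$, some path from $z_q(x')$ to $z_q(x)$ is carried into $U$ by $\iota_q(\cdot,q)$. By \eqref{E:iota}, its image joins $\Phi_q(x')$ to $\Phi_q(x)$. So $x'$ and $x$ are joined by a path in $U$, and $X$ is locally path connected.

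For $s<1$, the fiber $h^{-1}(s)$ is $\varprojlim_{q>s} Z_q$. Given $\epsilon>0$, choose $s<q<q' \le 1$ such that $z_{q'} = f_{q,q'} \circ z_q$ has point inverses of diameter less than $\epsilon$ on this fiber. Every sufficiently close map has the same property. By Proposition~\ref{P:system}(b), the fiber therefore has a map with point inverses of diameter less than $\epsilon$ into a finite complex of dimension at most $4$. Thus all fibers of $h \colon X \to [0,1]$ have dimension at most $4$. Hurewicz's theorem on dimension-lowering maps gives $\dim X \le 5$; see \cite[\S\S1.10 and 1.12]{Eng} for both steps.

By Proposition~\ref{P:system}(c), there is a loop $\gamma_j$ in $L_{j,0} \subseteq Z_0$ whose image under $f_{0,1}$ is essential in $Y_1$. The loops $\iota_0(\gamma_j,0)$ converge uniformly to a point of height $0$. They are essential in its neighborhood $\{h<1\}$, because the map $z_1 \colon \{h<1\} \to Y_1$ takes them to the loops $f_{0,1} \circ \gamma_j$.
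\end{proof}

\section{Means on the continuum}\label{S:means}

Fix $n \ge 2$. For $\xx=(x_1,\dots,x_n) \in X^n$, put $h(\xx)=\max h(x_i)$. Regard
\[
	\Omega = \{(x,t) \in X \times \R : t>h(x)\}
\]
as a subset of $X^n \times \R$ by means of the diagonal. We first construct a mean that is defined near $\Omega$ and pushes points up to height $t$.

\begin{lemma}\label{L:near diagonal}
There are a symmetric open neighborhood $O$ of $\Omega$ in $X^n \times \R$ and a symmetric map $w \colon O \to X$ such that $w(x,\dots,x,t)=\Phi_t(x)$ on $\Omega$ and $h(w(\xx,t))=\min(t,1)$ on $O$.
\end{lemma}

\begin{proof}
Let $\omega=(x,t) \in \Omega$ and let $q>h(x)$. A \defi{$q$-germ} at $\omega$ is the germ of a map $V^n \times T \to Z_q$ that averages $z_q$. Here $V \subseteq \{h<q\}$ is a connected open neighborhood of $x$, and $T$ is an open interval containing $t$.

Write $Y_q = P \times \prod_{\ell_j>n} M_{j,q}$, where the compact polyhedron $P$ is the product of the remaining factors. Embed $P$ in a Euclidean space, and fix a retraction of a neighborhood onto $P$. Define a $q$-germ $a_q$ as follows. Its $P$-coordinate is the retraction of the arithmetic mean of the $P$-coordinates of $z_q(x_1),\dots,z_q(x_n)$. Each other coordinate is the map $\overline{g}$ of Lemma~\ref{L:average}, with $g$ the corresponding coordinate of $z_q$.

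Every $q$-germ $u$ with values in $Y_q$ is joined to $a_q$ by a canonical homotopy $H^q_\tau(u)$ of $q$-germs, for $0 \le \tau \le 1$. In the $P$-coordinate, shrink $V$ and $T$ and retract the straight-line homotopy. In the other coordinates, use Lemma~\ref{L:average}. All coordinates are defined on the same set $V^n \times T \times [0,1]$, so the homotopy is continuous as a map into $Z_q$. Both constructions commute with restriction to smaller neighborhoods.

The open sets $\{s<q<t\}$, for $q \in D$, cover $\Pi = \{(s,t) : 0 \le s \le 1,\ s<t\}$. Choose maps $\chi_q \colon \Pi \to [0,1]$ with locally finite supports contained in these sets, such that near each point of $\Pi$ some $\chi_q$ is identically $1$. Regard $\chi_q$ as a function near $\Omega$ by evaluating it at $(h(\xx),t)$.

Given $\omega=(x,t)$, choose a finite list $q_1<\dots<q_k$ in $D \cap (h(x),t)$ that includes every $q$ for which $(h(x),t)$ is in the support of $\chi_q$. Define a $q_i$-germ $w_i$ for each $i$, and a germ $w_\omega$ with values in $X$, by
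\[
	w_1=a_{q_1}, \qquad
	w_i = H^{q_i}_{\chi_{q_i}}\bigl(f_{q_{i-1},q_i} \circ w_{i-1}\bigr), \qquad
	w_\omega = \iota_{q_k}(w_k,t).
\]
The recursion makes sense because $f_{q_{i-1},q_i}$ takes values in $Y_{q_i}$.

We claim that $w_\omega$ does not depend on the list. It suffices to consider the insertion of one further index $q$, and then $\chi_q$ vanishes near $\omega$. If $q>q_1$, the result is unchanged by Proposition~\ref{P:system}(a) and \eqref{E:iota}. If $q<q_1$, choose $i$ with $\chi_{q_i}=1$ near $\omega$. Then $w_i=a_{q_i}$ for both lists, and the later terms agree. This proves the claim.

A list that works at $\omega$ works at all nearby points of $\Omega$. So a representative of $w_\omega$ represents $w_{\omega'}$ for all $\omega' \in \Omega$ near $\omega$. In other words, the $w_\omega$ form a section over $\Omega$ of the sheaf of $X$-valued maps on $X^n \times \R$. On a metrizable space, a section over any subset extends to a neighborhood~\cite[II, Th\'eor\`eme~3.3.1]{God}. Let $w$ be such an extension. Each $w_\omega$ is symmetric, has height $\min(t,1)$, and equals $\Phi_t$ on the diagonal by \eqref{E:iota}. So $w$ has the stated properties once its domain is shrunk.
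\end{proof}

\begin{proposition}\label{P:means}
The space $X$ admits an $n$-mean.
\end{proposition}

\begin{proof}
We let the height added by $w$ tend to $0$ near the diagonal, as in Hanner's arguments for ANRs~\cite{Han}. Fix a metric $d$ on $X$, and let $\delta(\xx)$ be the diameter of $\{x_1,\dots,x_n\}$. By compactness, there is a strictly decreasing sequence $\delta_k \to 0$ with the following property. If $\delta(\xx) \le \delta_k$ and $1/(k+1) \le \tau \le 1$, then $(\xx,h(\xx)+\tau) \in O$ and
\begin{equation}\label{E:close}
	d\bigl(w(\xx,h(\xx)+\tau),\,\Phi_{h(\xx)+\tau}(x_1)\bigr) \le 1/k.
\end{equation}
Choose an increasing homeomorphism $\theta \colon [0,\delta_1] \to [0,1]$ with $\theta(\delta_k)=1/k$, and define
\[
	m(\xx)=
	\begin{cases}
		x_1, & \textup{if $\delta(\xx)=0$,}\\
		w\bigl(\xx,\,h(\xx)+\theta(\delta(\xx))\bigr), & \textup{if $0<\delta(\xx) \le \delta_1$,}\\
		\textup{the apex}, & \textup{if $\delta(\xx) \ge \delta_1$.}
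	\end{cases}
\]
When $\delta(\xx)=\delta_1$, the second formula gives a point of height $1$, which is the apex. So $m$ is well defined, symmetric, and continuous off the diagonal. It is continuous at the diagonal by \eqref{E:close}, the continuity of $\Phi$, and the identity $\Phi_{h(x)}(x)=x$.
\end{proof}

Propositions \ref{P:continuum} and~\ref{P:means} together prove Theorem~\ref{T:main}, since an ANR is locally contractible.

\section{Local cohomology of continua with means}\label{S:local}

From now on, $X$ is an arbitrary finite-dimensional Peano continuum with an $n$-mean $m$. Every point of $X$ has arbitrarily small neighborhoods that are continua, so cohomological local connectedness holds in degree $0$.

\begin{proposition}\label{P:fields}
The space $X$ is cohomologically locally connected over every field.
\end{proposition}

\begin{proof}
Fix a field of coefficients and a point $p$, and argue by induction on the degree $k \ge 1$. Choose $s \ge 1$ with $r=n^s>\dim X$. Let $\mu \colon X^r \to X$ be the $s$-fold iterate of $m$, obtained by averaging in blocks of $n$, then averaging the results in blocks of $n$, and so on. Put $g(x)=m(x,p,\dots,p)$. If one argument of $\mu$ is $x$ and the others are $p$, then the value is $g^s(x)$, whatever the position of $x$.

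Given a compact neighborhood $U$ of $p$, choose a continuum neighborhood $U_1$ with $\mu(U_1^r) \subseteq U$. By induction, there is a continuum neighborhood $V \subseteq U_1$ such that $H^i(U_1) \to H^i(V)$ is zero for $0<i<k$. Let $\alpha \in H^k(U)$. The mixed terms in the K\"unneth decomposition of $\mu^*\alpha \in H^k(U_1^r)$ vanish on $V^r$. Hence
\begin{equation}\label{E:primitive}
	\mu^*\alpha|_{V^r} = \sum_{i=1}^r \pr_i^* \alpha', \qquad \textup{where } \alpha' = (g^s|_V)^*\alpha .
\end{equation}
Restricting to the diagonal gives $\alpha|_V = r\alpha'$.

Suppose that $\alpha_1,\dots,\alpha_r \in H^k(U)$ have linearly independent restrictions to $V$. Then $\alpha_1',\dots,\alpha_r'$ are linearly independent. By \eqref{E:primitive}, the component of $\mu^*(\alpha_1 \cdots \alpha_r)$ in $H^k(V)^{\otimes r}$ is
\[
	\sum_{\sigma} \pm\, \alpha'_{\sigma(1)} \otimes \dots \otimes \alpha'_{\sigma(r)} \ne 0,
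\]
where $\sigma$ runs over the permutations of $\{1,\dots,r\}$. But $\alpha_1 \cdots \alpha_r=0$, since $rk>\dim X$. This contradiction shows that the image of $H^k(U)$ in $H^k(V)$ is finite-dimensional. By continuity of \v{C}ech cohomology, each class in the image vanishes near $p$. So a single smaller neighborhood kills the whole image.
\end{proof}

\begin{remark}
This proof is a local form of Hopf's argument on the cohomology of H-spaces~\cite{Hop}. Global forms of \eqref{E:primitive} are the basis of the work of Eckmann~\cite{Eck} and Sigmon~\cite{Sig2}.
\end{remark}

\section{Continua of low dimension}\label{S:low}

\begin{proposition}\label{P:integral}
If $X$ is cohomologically locally connected over $\Z$, then $X$ is an AR.
\end{proposition}

\begin{proof}
We first show that $X$ is locally simply connected. Embed $X$ in some $\R^d$. Extend $m$ to a map $(\R^d)^n \to \R^d$, and make it symmetric by averaging over permutations. Let $U$ be a compact neighborhood of a point $p$ in $X$. By the hypothesis and the universal coefficient theorem, there are compact neighborhoods $V \subseteq U_1$ of $p$ such that $m(U_1^n) \subseteq U$ and $H^1(U_1;\Q/\Z) \to H^1(V;\Q/\Z)$ is zero.

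Let $\gamma$ be a loop in $V$, and let $O$ be an open neighborhood of $U$ in $\R^d$. Choose an open $O_1 \supseteq U_1$ with $m(O_1^n) \subseteq O$, and base all loops at $\gamma(0)$. Every character of $\pi_1 O_1$ with values in $\Q/\Z$ kills $\gamma$, so $\gamma$ is in the commutator subgroup. By symmetry, $m_* \colon (\pi_1 O_1)^n \to \pi_1 O$ restricts to the same homomorphism $\alpha$ on each factor. Distinct factors commute, so $\alpha$ has abelian image. Hence $\gamma = m(\gamma,\dots,\gamma)$ represents $\alpha(\gamma)^n=1$ in $\pi_1 O$.

By compactness, for each $\epsilon>0$ there is a $\delta>0$ such that every loop in $X$ of diameter less than $\delta$ is null-homotopic in every neighborhood of some compact subset of $X$ of diameter less than $\epsilon$. Triangulate such a null-homotopy finely, move the interior vertices to nearby points of $X$, and join them by short paths in $X$. For any $\eta>0$, this extends the loop to a map into $X$ from the $1$-skeleton of a triangulation of the disk of mesh less than $\eta$. Its image has diameter less than $2\epsilon$, and the boundary of each triangle has image of diameter less than $\eta$. With $\eta$ small enough we may repeat the step inside each triangle, using $\epsilon/2$, then $\epsilon/4$, and so on. The resulting map on the union of the $1$-skeleta extends continuously to the disk, with image of diameter at most $6\epsilon$. So $X$ is locally simply connected.

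The universal coefficient theorem for Steenrod homology, which surjects onto \v{C}ech homology~\cite{Mil}, shows that $X$ is locally connected in all degrees for integral \v{C}ech homology. By a theorem of Hurewicz~\cite{Hur}, a locally $1$-connected compact metric space with this property is locally $k$-connected for every $k$. Being finite-dimensional, $X$ is therefore an ANR~\cite[Chapter~V]{Bor}. So it has the homotopy type of a finite complex~\cite{Wes}. A connected space of this homotopy type that admits an $n$-mean for some $n \ge 2$ is contractible~\cite{Wei}, and a contractible ANR is an AR.
\end{proof}

\begin{proposition}\label{P:low}
If $\dim X \le 2$ or $X \subseteq \R^3$, then $X$ is cohomologically locally connected over $\Z$.
\end{proposition}

\begin{proof}
Coefficients are now in $\Z$. For a compactum $C$, the group $H^1(C)$ is torsion-free, so it embeds in $H^1(C;\Q)$. If $C \subseteq \R^3$, then Alexander duality shows that $H^2(C)$ is torsion-free too and that the higher groups vanish. In view of Proposition~\ref{P:fields}, it remains only to treat degree $2$ when $\dim X \le 2$.

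Let $U$ be a compact neighborhood of $p$, and put $g(x)=m(x,p,\dots,p)$. Choose continuum neighborhoods $U_2 \subseteq U_1$ of $p$ such that $m(U_1^n) \subseteq U$ and $H^1(U_1) \to H^1(U_2)$ is zero. The K\"unneth formula for $H^2(U_1^n)$ has no Tor terms, since $H^0$ and $H^1$ are torsion-free. As in \eqref{E:primitive}, we get $\alpha|_{U_2} = n\,(g|_{U_2})^*\alpha$ for all $\alpha \in H^2(U)$. So it suffices to find a compact neighborhood $V \subseteq U_2$ of $p$ such that $(g|_V)^*$ kills $H^2(U)$.

This is clear if $g$ is constant near $p$. Otherwise there is a path $\gamma$ in $U_1$ with $\gamma(0)=p$ and $g(\gamma(1)) \ne p$. Put $G_t(x)=m(x,\gamma(t),p,\dots,p)$. Then $G_0=g$ and $G_1(p) \ne G_0(p)$. Choose $V$ so small that the compact subsets $C_0=G_0(V)$ and $C_1=G_1(V)$ of $U$ are disjoint. Since $\dim U \le 2$, the map $H^2(U) \to H^2(C_0 \cup C_1)$ is surjective. Given $\alpha \in H^2(U)$, choose $\beta \in H^2(U)$ that agrees with $\alpha$ on $C_0$ and vanishes on $C_1$. The maps $G_0,G_1 \colon V \to U$ are homotopic, so on $V$ we have
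\[
	g^*\alpha = G_0^*\beta = G_1^*\beta = 0. \qedhere
\]
\end{proof}

Part (a) of Theorem~\ref{T:positive} is Proposition~\ref{P:fields}. Part (b) follows from Proposition~\ref{P:integral} and the local contractibility of ARs. Part (c) follows from (b) and Proposition~\ref{P:low}.

\begin{remark}
The continuum of Theorem~\ref{T:main} is cohomologically locally connected over every field but not over $\Z$. So Proposition~\ref{P:fields} has no integral version, even in the presence of $n$-means for all $n$.
\end{remark}

\end{document}
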